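\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\univ}{S^1_{\mathrm{univ}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\stab}{stab}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}

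\begin{document}

\title{Random paths in the leaf space of a taut foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be a taut foliation of a closed manifold $M$. We show that Brownian motion on the universal cover, symmetric random walks on $\pi_1(M)$, and (for hyperbolic $M$) random geodesics converge to an end of the leaf space exactly when $\FF$ branches, and that the limit is random exactly when $\FF$ branches in both directions. This answers a question of Calegari. For a foliation of a hyperbolic $3$-manifold that branches in both directions, we also identify the Poisson boundary with the space of ends and with every minimal universal circle.
\end{abstract}

\maketitle

\section{Introduction}

The lifted leaves of a taut foliation are parametrized by a simply connected $1$-manifold, the \emph{leaf space}, and much of the theory of these foliations is organized by the way this manifold branches \cite{Cal07}. The fundamental group acts on the leaf space only by homeomorphisms, so it is hard to compare the leaf space with the geometry of the universal cover. In his problem list, Calegari proposed making the comparison along typical paths \cite[\S 10]{Cal03}. We paraphrase his question.

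\begin{question}[Calegari]\label{q}
Let $\FF$ be a taut foliation of a hyperbolic $3$-manifold $M$, and let $\pi\colon\wt M\to L$ be the projection to the leaf space. What is the typical behavior of the image under $\pi$ of a random walk, or of a random geodesic? Does it converge to an end of $L$?
\end{question}

In this article we answer Question \ref{q} for every taut foliation. For Brownian motion and random walks the answer holds in all dimensions and for all Riemannian metrics. Throughout, $M$ is closed and connected, $G=\pi_1(M)$, and foliations are cooriented and of codimension one.

\subsection{Leaf spaces and their ends}

We call $\FF$ \emph{taut} if some closed transversal meets every leaf and no closed transversal is null-homotopic. In dimension three the second condition follows from the first \cite{Nov65}. The leaf space $L$ of the lift of $\FF$ to $\wt M$ is then an oriented, simply connected, possibly non-Hausdorff $1$-manifold.

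There are three possibilities. If $L\cong\R$, then $\FF$ is \emph{$\R$-covered}. If all nonseparated pairs of points of $L$ are approached from the same side, then $\FF$ has \emph{one-sided branching}, and $L$ has a distinguished $G$-invariant \emph{nonbranching end}. Otherwise $\FF$ has \emph{two-sided branching}. In that case $L$ has \emph{zigzag ends}, which can only be reached by changing direction infinitely often. See \S\ref{sec:spines} and \S\ref{sec:ends}.

\subsection{Random paths}

Fix a Riemannian metric on $M$ and a point $o\in\wt M$. We consider three kinds of random path $(X_t)$ starting at $o$:
\begin{itemize}
\item[(B)] Brownian motion on $\wt M$;
\item[(W)] the random walk $X_n=g_1\cdots g_no$, where the $g_i$ are independent with law $\theta$, and $\theta$ is a symmetric probability measure whose support generates $G$;
\item[(G)] when $M$ is hyperbolic, the geodesic ray with uniformly random initial direction.
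\end{itemize}
No moment condition is imposed on $\theta$ unless we say so. Symmetry cannot be dropped: for a fibration over the circle, a walk with drift tends to an end of $L\cong\R$.

\subsection{Summary of main results}

\begin{theorem}[The trichotomy]\label{main}
Let $\FF$ be a taut foliation of a closed manifold $M$, and let $(X_t)$ be a random path of type \textup{(B)}, \textup{(W)} or \textup{(G)}. The following hold almost surely.
\begin{enumerate}
\item If $\FF$ is $\R$-covered, then $\limsup\pi(X_t)=+\infty$ and $\liminf\pi(X_t)=-\infty$.
\item If $\FF$ has one-sided branching, then $\pi(X_t)$ converges to the nonbranching end.
\item If $\FF$ has two-sided branching, then $\pi(X_t)$ converges to a zigzag end. The law of this end has no atoms and gives positive mass to each side of every leaf.
\end{enumerate}
In case \textup{(3)}, the number of changes of direction needed to join $\pi(X_0)$ to $\pi(X_t)$ is asymptotic to $\ell t$ for a constant $\ell>0$, provided in type \textup{(W)} that $\theta$ has finite first moment.
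\end{theorem}

For hyperbolic $M$, case (3) assigns an end $e(\xi)$ to almost every point $\xi$ of the sphere at infinity. In dimension three this assignment loses no information.

\begin{theorem}[Ends as a Poisson boundary]\label{poisson}
Let $\FF$ be a taut foliation with two-sided branching of a closed oriented hyperbolic $3$-manifold. If $\theta$ has finite entropy, then the space of zigzag ends, with the law of $\lim\pi(X_n)$, is the Poisson boundary of $(G,\theta)$. Moreover, $\xi\mapsto e(\xi)$ is injective on a subset of $S^2_\infty$ of full Lebesgue measure.
\end{theorem}

The proof uses a universal circle for $\FF$ (Definition \ref{UC}) to control stabilizers of leaves. In return we obtain a description of all minimal universal circles.

\begin{theorem}[Ends and universal circles]\label{circle}
In the setting of Theorem \ref{poisson}, let $\univ$ be any minimal universal circle for $\FF$. There is an equivariant Borel map from the space of zigzag ends to $\univ$ which is injective outside a countable set. Hence $\univ$, with the image measure, is the Poisson boundary of $(G,\theta)$ whenever $\theta$ has finite entropy. There is also an equivariant measurable map $S^2_\infty\to\univ$ which is injective on a set of full Lebesgue measure.
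\end{theorem}

A foliation can have nonconjugate universal circles \cite{BT}, but by Theorem \ref{circle} its minimal ones are all isomorphic as measured $G$-spaces when it has two-sided branching. The inverse of the last map is a measurable Cannon--Thurston map; a continuous one was found by Buckminster for the leftmost circle of a branching Anosov foliation \cite{Buc26}. By Landry--Minsky--Taylor \cite[Theorem 1.1 and Proposition 7.2]{LMT24}, Theorem \ref{circle} applies in particular to the boundary of the flow space of any pseudo-Anosov flow almost transverse to $\FF$.

\subsection{Random walks on lines and trees}

Parts of Theorem \ref{main} have precedents for paths of type (W). For finitely supported $\theta$, case (1) is due to Deroin--Kleptsyn--Navas--Parwani \cite{DKNP13}. In case (3), convergence could also be deduced from Maher--Tiozzo \cite{MT18} and the quasi-tree of \S\ref{sec:poisson}; related boundary maps for dendrites appear in \cite{DM18}. For leaf spaces of bifoliated planes this quasi-tree was introduced by Barthelm\'e--Mann--Paulet--Zalloum \cite{BMPZ26}. They found weakly properly discontinuous elements for Anosov-like actions, which include the actions coming from pseudo-Anosov flows, and gave applications to random walks. Proposition \ref{wpd} finds such elements for the foliations of Theorem \ref{poisson}, without using a flow.

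Case (2) resembles the behavior of centered random walks on affine groups of trees and of the line \cite{CKW94,BBE97,Bro04}. Those results rely on a height homomorphism to $\R$, and a leaf space provides none. We use instead a family of superharmonic functions that is superadditive over the branches of $L$. This argument, and its counterpart in case (3), treats Brownian motion and random walks at the same time.

\section{Leaf spaces and Markov processes}

In this section $\FF$ is a taut foliation of a closed Riemannian manifold $M$.

\subsection{Half-spaces and spines}\label{sec:spines}

We refer to points of $L$ as leaves, and write $\lambda<\mu$ if a positively oriented embedded interval runs from $\lambda$ to $\mu$. This is a $G$-invariant partial order. Lifting a closed transversal that meets every leaf shows that
\begin{equation}\label{taut}
\text{for all }\lambda,\mu\in L\text{ there are }g,g'\in G\text{ with }g\mu<\lambda<g'\mu .
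\end{equation}

Each leaf $\lambda$ separates $L$ into a positive side $L^+(\lambda)$ and a negative side $L^-(\lambda)$. A \emph{half-space} is one of these open sets, or its closure $L^\pm(\lambda)\cup\{\lambda\}$. It has a \emph{sign} and a boundary leaf. The complement $U^c$ of a half-space $U$ is a half-space of the opposite sign. If $\lambda<\mu$, then $\ol{L^-(\lambda)}\subset L^-(\mu)$ and $\ol{L^+(\mu)}\subset L^+(\lambda)$.

A \emph{cusp} is an ordered pair $(a,b)$ of distinct nonseparated leaves. We write $H(a,b)$ for the closed half-space with boundary $b$ that does not contain $a$. The half-spaces $H(a,b)$ and $H(b,a)$ are disjoint and have the same sign. The cusp is a \emph{peak} if this sign is negative, so that $a$ and $b$ are approached from above, and a \emph{valley} otherwise.

The \emph{spine} $\llbracket\lambda,\mu\rrbracket$ consists of $\lambda$, $\mu$ and the leaves separating them. We recall its standard structure; see \cite[\S 3]{Fen03}. It lies in every path from $\lambda$ to $\mu$. It is a disjoint union of finitely many closed intervals, possibly points, ordered from $\lambda$ to $\mu$, and the last leaf of each interval forms a cusp with the first leaf of the next. Peaks and valleys alternate along it. The spine between two of its leaves is the portion of it lying between them.

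Let $\kappa(\lambda,\mu)$ be the number of cusps on the spine. A cusp $(a,b)$ is on the spine from $\lambda$ to $\mu$ exactly when $\lambda\in H(b,a)$ and $\mu\in H(a,b)$, and then
\begin{equation}\label{add}
\kappa(\lambda,\mu)=\kappa(\lambda,a)+1+\kappa(b,\mu).
\end{equation}
Every cusp lies on the spine between two leaves of a given countable dense set, so there are countably many cusps. We fix a countable dense $G$-invariant set $D\subset L$ containing $\pi(o)$ and the leaves of all cusps. Let $\HH$ be the countable family of half-spaces with boundary in $D$, and fix $\lambda_0\in D$.

Let $d(\lambda,\mu)$ be the least number of steps needed to go from $\lambda$ to $\mu$, where each step joins two comparable leaves. This is a $G$-invariant metric, and
\[
d(\lambda,\mu)=\kappa(\lambda,\mu)+1\qquad\text{for }\lambda\neq\mu .
\]
Indeed, the intervals spanned by the steps cover the spine, and each meets at most one interval of the spine. Conversely, we can pass each cusp by stepping to a leaf of $D$ comparable with both of its leaves. Compact subsets of $L$ are $d$-bounded, so by cocompactness there is a constant $C$ with
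\begin{equation}\label{lip}
d(\pi(x),\pi(y))\le C\dist(x,y)+C\qquad\text{for all }x,y\in\wt M .
\end{equation}

The foliation is $\R$-covered if there are no cusps, has one-sided branching if there are cusps of just one type, and has two-sided branching otherwise. When there is at most one type, \emph{we choose the coorientation so that all cusps are peaks}. Each spine then has at most one cusp. It follows that $L^-(\lambda)=\{\mu:\mu<\lambda\}$, that any two leaves have a common upper bound in $D$, and that incomparable leaves have disjoint negative sides.

\subsection{Ends}\label{sec:ends}

An \emph{end} $e$ of $L$ is a choice of a side $e(\lambda)$ of each leaf $\lambda$, such that any finitely many chosen sides intersect and every compact set is disjoint from some chosen side. We say that $e$ \emph{lies in} a half-space $U$ if $e(\partial U)=\intr U$. A path or sequence \emph{converges} to $e$ if, for each $\lambda$, it eventually stays in $e(\lambda)$.

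With one-sided branching, the \emph{nonbranching end} is given by $e(\lambda)=L^+(\lambda)$. An end is a \emph{zigzag end} if it lies in half-spaces arbitrarily far from $\lambda_0$ in the metric $d$. We give the set of zigzag ends the $\sigma$-algebra generated by the conditions ``$e$ lies in $U$'' for $U\in\HH$.

\begin{lemma}\label{ends}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If for every $k$ a path eventually stays in a half-space at distance at least $k$ from $\lambda_0$, then it converges to a zigzag end.
\item Given a zigzag end $e$ and a $d$-bounded set $Y$, there is a cusp $(a,b)$ such that $Y\subset\intr H(b,a)$ and $e$ lies in $H(a,b)$.
\item Given distinct zigzag ends $e',e$, there is a cusp $(a,b)$ such that $e'$ lies in $H(b,a)$ and $e$ lies in $H(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), any given leaf $\lambda$ is missed by the $k$th half-space for large $k$. That half-space is connected, so the path eventually stays in one side $e(\lambda)$. These sides define a zigzag end.

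For (ii), take $\lambda\in Y$ and an open half-space $U$ in which $e$ lies. If $U$ is far enough from $\lambda$, the last cusp $(a,b)$ on the spine from $\lambda$ to $\partial U$ satisfies $d(\lambda,a)>\operatorname{diam}Y$. This spine avoids $U$, so $U\subset H(a,b)$ and $e$ lies in $H(a,b)$. If some $\mu\in Y$ were outside $\intr H(b,a)$, then $a\in\llbracket\lambda,\mu\rrbracket$, which gives $d(\lambda,a)\le d(\lambda,\mu)$, a contradiction.

For (iii), choose $\lambda$ with $e(\lambda)\ne e'(\lambda)$ and apply (ii) to $e$ and $\{\lambda\}$. Then $H(a,b)\subset e(\lambda)$, and $a\in e(\lambda)$ because $a$ is nonseparated from $b$. So the closure of $e'(\lambda)$ is a connected set that contains $\lambda$ and misses $a$. It is therefore contained in $H(b,a)$.
\end{proof}

\subsection{Moving half-spaces}

\begin{lemma}\label{move}
Let $V$ be a half-space and $\nu$ a leaf. The side of $\nu$ having the sign of $V$ contains a translate of $V$. If $\FF$ has two-sided branching, both sides of $\nu$ do.
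\end{lemma}

\begin{proof}
The first statement follows from \eqref{taut}. A peak $(a,b)$ gives $L^-(b)\subset L^+(a)$. So a negative half-space can be moved into $L^+(a)$, and from there into $L^+(\nu)$. A valley does the same for positive half-spaces.
\end{proof}

If $\FF$ has two-sided branching, we call every half-space \emph{admissible}. Otherwise the admissible half-spaces are the negative ones. Fix a compact set $K\subset\wt M$ with $GK=\wt M$.

\begin{lemma}\label{uniform}
For each admissible $V$ there is a finite set $\Phi\subset G$ with the following property. If $U$ is admissible, $\gamma\in G$, and $y\in\gamma K$ satisfies $\pi(y)\in\ol U$, then $\gamma gV\subset U$ for some $g\in\Phi$.
\end{lemma}

\begin{proof}
Given $y\in K$, pick $\nu<\pi(y)$ and $g$ with $gV\subset L^-(\nu)$. Then $gV\subset L^-(\pi(y'))$ for all $y'$ near $y$. With two-sided branching we can do the same on the positive side. By compactness there is a finite set $\Phi$ such that each admissible side of each leaf of $\pi(K)$ contains $gV$ for some $g\in\Phi$.

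If $\pi(y)\in\ol U$, then one side of $\pi(y)$ is contained in $U$. When all cusps are peaks and $U$ is negative, this is the negative side. Translating by $\gamma^{-1}$ finishes the proof.
\end{proof}

\subsection{Returns to a half-space}

From here through \S\ref{sec:two}, the path $X$ has type (B) or (W), and we allow any starting point in its state space $\XX$. In type (B), $\XX=\wt M$ and $m$ is the volume. In type (W), $\XX=Go$ and $m$ is counting measure. Let $\PP_y$ be the law of the path started at $y$, and let $P$ be the time one transition kernel. It commutes with $G$, is symmetric with respect to $m$, and satisfies $P(y,\cdot)\ll m$. It is also \emph{irreducible}: if $m(B)>0$, then for every $y$ there is $n\ge1$ with $P^n(y,B)>0$. The letter $n$ always denotes an integer time.

A path \emph{frequents} $U\subset L$ if its projection lies in $U$ at an unbounded set of times.

\begin{lemma}\label{return}
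Let $U,V$ be admissible, and let $B\subset\XX$ have positive measure. Almost surely, if $X$ frequents $\ol U$, then there are infinitely many $n$ such that $X_n\in gB$ for some $g\in G$ with $gV\subset U$.
\end{lemma}

\begin{proof}
Let $\Omega=\bigcup\{gB: gV\subset U\}$. By Lemma \ref{uniform} there is $c>0$ such that, from any position over $\ol U$ at any time, the path visits $\Omega$ at a later integer time with probability at least $c$. In type (W) this follows from irreducibility. In type (B) it holds because $\PP_y(X_s\in gB)$ is positive and continuous for $(y,s)\in K\times[1,2]$ and $g\in\Phi$.

Let $E_k$ be the event that $X_n\notin\Omega$ for all $n\geq k$, and let $\tau_j$ be the first time $t\ge j$ with $\pi(X_t)\in\ol U$. For $j\ge k$, the conditional probability of $E_k$ at time $\tau_j$ is at most $1-c$ on $\{\tau_j<\infty\}$. These conditional probabilities converge to the indicator of $E_k$. So $E_k$ almost surely fails if every $\tau_j$ is finite.
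\end{proof}

By \eqref{taut} we may take $B\subset\pi^{-1}(V)$. Thus, almost surely, $X$ frequents $\ol U$ if and only if the sequence $(X_n)$ frequents $U$.

\subsection{Bi-infinite paths}

Choose $X_0$ according to $m$, and run two independent copies of the chain from it to obtain $(X_n)_{n\in\Z}$. Since $P$ is symmetric, the resulting measure $\QQ$ is invariant under the shift and under time reversal, as well as under $G$. It descends to a finite measure on the space of paths modulo $G$, which we normalize to be a probability.

The next lemma is a form of Kaimanovich's double ergodicity \cite{Kai03}. We include a proof, in the spirit of \cite{BF14}, that covers both types of path.

\begin{lemma}\label{double}
Let $f$ be a shift-invariant measurable function of bi-infinite paths with countably many values.
\begin{enumerate}[label=(\roman*)]
\item If $f$ agrees almost everywhere with a function of $(X_n)_{n\le0}$, and also with a function of $(X_n)_{n\ge0}$, then $f$ is almost everywhere constant.
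\item If $f$ is an equivariant map to a countable $G$-set, then it is almost everywhere equal to a fixed point of $G$.
\end{enumerate}
In particular, an event invariant under $G$ and the shift is null or conull.
\end{lemma}

\begin{proof}
The past and future are independent given $X_0$, so in (i) we have $f=\phi(X_0)$ for some $\phi$. Shift invariance gives $\phi(X_0)=\phi(X_n)$ almost everywhere for all $n$, and irreducibility makes $\phi$ constant.

For (ii), let $q_n=\max_v\QQ(f=v\mid X_k,\ k\le n)$. These functions are $G$-invariant and form a stationary sequence. They tend to $1$ by martingale convergence, so $q_0=1$ almost everywhere. Thus $f$ is a function of the past. By reversal it is also a function of the future, and (i) applies.
\end{proof}

\section{Branching in at most one direction}\label{sec:one}

In this section all cusps, if there are any, are peaks. Consider the random set
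\[
A=\{\lambda\in D: (X_n)_{n\ge0}\text{ frequents }L^-(\lambda)\}.
\]
It is upward closed in $D$. We first show that the path cannot keep returning to two different branches.

\begin{proposition}\label{chain}
For almost every starting point, $A$ is almost surely totally ordered.
\end{proposition}

\begin{proof}
We build superharmonic functions by the classical method of taking ratios of Green functions. Fix a sequence $r_j\uparrow1$. For $\lambda\in D$ put
\[
R_r(y,\lambda)=\sum_{n\ge1}r^n\,\PP_y\big(\pi(X_n)<\lambda\big),\qquad
F(y,\lambda)=\liminf_{j\to\infty}\frac{R_{r_j}(y,\lambda)}{R_{r_j}(o,\lambda_0)} .
\]
The denominators are positive by irreducibility. The function $F$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $F(gy,g\lambda)=F(y,\lambda)$ for $g\in G$.
\item $PF(\cdot,\lambda)\le F(\cdot,\lambda)$. This follows from $PR_r\le R_r/r$ and Fatou's lemma.
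\item $F$ is nondecreasing in $\lambda$. If $\lambda_1,\lambda_2<\lambda$ are incomparable, then
\[
F(y,\lambda_1)+F(y,\lambda_2)\le F(y,\lambda),
\]
because their negative sides are disjoint.
\item $F(\cdot,\lambda)$ is finite almost everywhere. For $\lambda_0$ this follows from $F(o,\lambda_0)=1$, (b) and irreducibility. Every other leaf is below a translate of $\lambda_0$.
\item $F(\cdot,\lambda_0)>0$ on a set of positive measure. In type (W) the point $o$ suffices. In type (B), the parabolic Harnack inequality \cite{LY86} gives $C$ with $P^n(o,\cdot)\le CP^{n+1}(y,\cdot)$ for all $n\ge1$ and all $y$ within distance $1$ of $o$. So $F(y,\lambda_0)\ge1/C$ for such $y$.
\end{enumerate}

Let $S(y)=\sup_{\lambda\in D}F(y,\lambda)$. This is the limit along a cofinal increasing sequence of leaves, so $PS\le S$. It is also $G$-invariant. Since $P$ preserves a finite measure on $\XX/G$, each truncation $\min(S,k)$ is $P$-invariant almost everywhere, and hence constant. So $S$ is almost everywhere equal to a constant $s$, and $s\in(0,\infty]$ by (e).

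Start at a point where $F(\cdot,\lambda)$ is finite for all $\lambda\in D$. Each $F(X_n,\lambda)$ is a nonnegative supermartingale, so it converges almost surely to a finite limit $Z_\lambda\le s$. We claim that almost surely
\[
\lambda\in A\quad\Longrightarrow\quad Z_\lambda=s .
\]
Given $s'<s$, there is $\lambda'\in D$ such that $B=\{y:F(y,\lambda')>s'\}$ has positive measure. Apply Lemma \ref{return} with $U=L^-(\lambda)$ and $V=L^-(\lambda')$. If $\lambda\in A$, then for infinitely many $n$ we have $X_n\in gB$ for some $g$ with $g\lambda'\le\lambda$. At these times
\[
F(X_n,\lambda)\ge F(X_n,g\lambda')=F(g^{-1}X_n,\lambda')>s' .
\]
This proves the claim.

Suppose $\lambda_1,\lambda_2\in A$ are incomparable, and let $\lambda\in D$ lie above both. The claim shows that $s<\infty$, and (c) gives $2s\le Z_\lambda\le s$. This is a contradiction.
\end{proof}

\begin{proposition}\label{allornothing}
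Either $A=\varnothing$ almost surely for every starting point, or $A=D$ almost surely for every starting point.
\end{proposition}

\begin{proof}
The set $A$ is unchanged by the shift and $P(y,\cdot)\ll m$, so it is enough to consider almost every starting point. Let $A^+$ and $A^-$ be the sets associated to the future and the past of a bi-infinite path. They are shift-invariant and $G$-equivariant. By Lemma \ref{double} and reversal, we may assume that both are nonempty almost everywhere. Note that by \eqref{taut}, the only nonempty, upward closed, $G$-invariant subset of $D$ is $D$ itself.

The events $A^+\subsetneq A^-$ and $A^-\subsetneq A^+$ are invariant, disjoint, and exchanged by reversal. Hence both are null.

Suppose that almost everywhere neither set contains the other. Pick $\lambda\in A^+\ssm A^-$ and $\mu\in A^-\ssm A^+$. Any $\nu\in A^+\cap A^-$ is comparable with $\lambda$ by Proposition \ref{chain}, and $\nu\le\lambda$ would force $\lambda\in A^-$. So $\nu>\lambda$, and similarly $\nu>\mu$. Thus $A^+\cap A^-$ is exactly the set of common upper bounds of $\lambda$ and $\mu$ in $D$. There are only countably many sets of this form. By Lemma \ref{double}(ii), $A^+\cap A^-$ is $G$-invariant, so it equals $D$. This contradicts $\lambda\notin A^-$.

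The only remaining possibility is that $A^+=A^-$ almost everywhere. Applying Lemma \ref{double}(i) to the indicator of $\lambda\in A^+$, for each $\lambda\in D$, shows that $A^+$ is almost everywhere constant. It is then $G$-invariant, so it equals $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(1)} and \textup{(2)} in types \textup{(B)} and \textup{(W)}]
If $\FF$ has one-sided branching, then $D$ is not totally ordered, so $A=\varnothing$ almost surely. By Lemma \ref{return}, the path frequents no $\ol{L^-(\lambda)}$ with $\lambda\in D$. Every leaf is below a leaf of $D$, so the path converges to the nonbranching end.

Now let $\FF$ be $\R$-covered, and suppose that $A=\varnothing$ almost surely. Then $\pi(X_n)\to+\infty$ as $n\to\pm\infty$ for almost every bi-infinite path. Let $T\in\Z$ be the first time at which $\pi(X_n)$ attains its minimum. This function is $G$-invariant, and the shift changes it by $1$. So the events $\{T=n\}$ partition a probability space into infinitely many sets of equal measure, which is impossible. Hence $A=D$, that is, $\liminf\pi(X_t)=-\infty$. Reversing the coorientation gives the statement about $\limsup$.
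\end{proof}

\section{Branching in both directions}\label{sec:two}

In this section $\FF$ has two-sided branching. We begin with two consequences of Lemma \ref{move}.

\begin{lemma}\label{pingpong}
The family $\HH$ contains infinitely many pairwise disjoint half-spaces. Also, for each cusp $(a,b)$ there is $h\in G$ with $ha\in H(a,b)$ and with the following property. For every $k\ge0$, the spine from any leaf of $H(b,a)$ to any leaf of $h^kH(a,b)$ contains the $k+1$ distinct cusps $h^i(a,b)$, $0\le i\le k$.
\end{lemma}

\begin{proof}
The negative side of a leaf of $D$ just above a peak contains two disjoint members of $\HH$. By Lemma \ref{move}, so does every half-space. Iterating gives the first statement.

For the second, let $W$ be the closure of $H(b,a)^c$. It contains $a$ and $H(a,b)$. Choose $h$ with $hW\subset H(a,b)$. Then $hH(a,b)\subset H(a,b)$, and taking complements gives $hH(b,a)\supset H(b,a)$. So the stated cusps lie on the spine. They are distinct because $h^ia\in H(a,b)$ for $i\geq1$, while $a\notin H(a,b)$.
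\end{proof}

\begin{definition}
A \emph{harmonic weight} is a $G$-invariant function $u\colon\XX\times\HH\to[0,1]$ such that:
\begin{enumerate}
\item each $u(\cdot,U)$ is continuous and satisfies $Pu(\cdot,U)=u(\cdot,U)$;
\item $u(y,U)+u(y,U^c)=1$, and $u(y,U)\le u(y,U')$ if $U\subset U'$;
\item $\sum_iu(y,U_i)\le1$ whenever the $U_i$ are pairwise disjoint.
\end{enumerate}
\end{definition}

Harmonic weights exist. Indeed, for $0<r<1$ the functions
\[
u_r(y,U)=(1-r)\sum_{n\ge0}r^n\,\PP_y\big(\pi(X_{n+1})\in U\big)
\]
are $G$-invariant and satisfy (2), (3), and $rPu_r=u_r-(1-r)P1_{\pi^{-1}(U)}$. They are equicontinuous in $y$, since $y\mapsto P(y,\cdot)$ is continuous in total variation. As $\HH$ is countable, they converge locally uniformly along some sequence $r\to1$, and the limit is a harmonic weight.

\begin{proposition}\label{sides}
For each $U\in\HH$, the projection of $X$ almost surely stays eventually in $\intr U$ or eventually in $\intr U^c$. The harmonic weight is unique, and is given by
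\[
u(y,U)=\PP_y\big(\pi(X_t)\in U\text{ for all large }t\big)>0 .
\]
\end{proposition}

\begin{proof}
Let $u$ be any harmonic weight, and let $Z_U$ be the limit of the bounded martingale $u(X_n,U)$. Fix $\epsilon>0$. By Lemma \ref{pingpong} and condition (3), some member of $\HH$ has weight less than $\epsilon$ at $o$. Its complement $V$ satisfies $u(\cdot,V)>1-\epsilon$ on a neighborhood $B$ of $o$ in $\XX$.

If $X$ frequents $\ol U$, then by Lemma \ref{return} there are infinitely many $n$ with $X_n\in gB$ for some $g$ with $gV\subset U$. At these times $u(X_n,U)\ge u(X_n,gV)>1-\epsilon$. Since $\epsilon$ is arbitrary, $Z_U=1$ almost surely on the event that $X$ frequents $\ol U$.

The same holds for $U^c$, and $Z_U+Z_{U^c}=1$. So $X$ frequents exactly one of the two closures, and $Z_U$ is the indicator of the event that the path eventually stays in $U$. Taking expectations gives the formula. Finally, $U$ contains a translate of $V$, so $u(\cdot,U)$ is positive on a set of positive measure. By irreducibility it is positive everywhere.
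\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(3)} in types \textup{(B)} and \textup{(W)}]
Fix $k$. By Lemma \ref{pingpong} there are $V_1,V_2\in\HH$ with $d(V_1,V_2)\ge2k$. Let $c>0$ be a lower bound for $u(\cdot,V_1)$ and $u(\cdot,V_2)$ on $K\cap\XX$. Let $E$ be the event that the path eventually stays in a member of $\HH$ at distance at least $k$ from $\lambda_0$.

If $X_n\in\gamma K$, then one of $\gamma V_1,\gamma V_2$ is at distance at least $k$ from $\lambda_0$. So the conditional probability of $E$ at time $n$ is at least $c$, for every $n$. By martingale convergence, $E$ has probability one. Lemma \ref{ends}(i) now gives convergence to a zigzag end. Every half-space contains a member of $\HH$, so it has positive mass.

Let $e^+$ and $e^-$ be the limits of the future and the past of a bi-infinite path. They lie in disjoint half-spaces with positive probability, so $e^+\neq e^-$ almost everywhere by Lemma \ref{double}. An atom for one starting point would be an atom for all of them, by irreducibility, and would make $\{e^+=e^-\}$ have positive measure. So there are no atoms.
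\end{proof}

\section{Geodesics and the rate of escape}

\subsection{From Brownian paths to geodesics}

In this subsection $M$ is hyperbolic, of dimension $\delta+1$, and $X$ is Brownian motion started at $o$. We use the following standard facts. The path converges to a uniformly distributed point $X_\infty$ of the sphere at infinity, and every shift-invariant event is almost surely determined by $X_\infty$. Conditioning on $X_\infty=\xi$ gives the Doob transform $\PP^\xi_o$ of $\PP_o$ by the Poisson kernel $e^{-\delta b_\xi}$, where $b_\xi$ is the Busemann function vanishing at $o$. The ray $[o,X_\infty)$ is a path of type (G).

\begin{lemma}\label{rays}
Let $U$ be an admissible open half-space. Almost surely:
\begin{enumerate}[label=(\roman*)]
\item if $[o,X_\infty)$ frequents $\ol U$, then $X$ frequents $U$;
\item if $X$ frequents $\ol U$, then $[o,X_\infty)$ frequents $U$.
\end{enumerate}
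\end{lemma}

\begin{proof}
By Lemma \ref{uniform} there are $\rho,R>0$ such that every point of $\pi^{-1}(\ol U)$ is within distance $R$ of the center of a closed ball of radius $\rho$ contained in $\pi^{-1}(U)$. Below, $c$ denotes positive constants depending only on $\delta$, $\rho$ and $R$.

Suppose that $[o,\xi)$ frequents $\ol U$. We obtain such balls $B_j$, with centers within $R$ of the ray and at distances $t_j\to\infty$ from $o$. The Green function of hyperbolic space is comparable to $e^{-\delta t}$ at distances $t\geq\rho$, so $X$ hits $B_j$ with probability at least $ce^{-\delta t_j}$. On $B_j$ we have $e^{-\delta b_\xi}\ge ce^{\delta t_j}$. Hence $\PP^\xi_o(X\text{ hits }B_j)\ge c$ for all $j$, and $X$ hits infinitely many $B_j$ with positive $\PP_o^\xi$-probability. For almost every $\xi$, the $\PP^\xi_o$-probability of frequenting $U$ is $0$ or $1$. This proves (i).

For (ii), let $E_k$ be the set of $\xi$ for which $[o,\xi)$ avoids $\pi^{-1}(U)$ outside the ball of radius $k$ about $o$. Let $v(y)$ be the visual measure of $E_k$ from $y$. If $y\in\pi^{-1}(\ol U)$ is far enough from $o$, the shadow from $o$ of a nearby ball as above is disjoint from $E_k$. This shadow has visual measure at least $c$ from $y$, so $v(y)\le1-c$. On the event $X_\infty\in E_k$ we have $v(X_t)\to1$ almost surely, so $X$ does not frequent $\ol U$. Now take the union over $k$.
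\end{proof}

Thus $X$ and $[o,X_\infty)$ almost surely frequent the same admissible members of $\HH$. When $\FF$ is $\R$-covered, this holds for both coorientations. Conclusions (1), (2) and (3) of Theorem \ref{main} depend only on this information, so they hold in type (G) as well.

In case (3), the ray and the Brownian path converge to the same end. The Brownian limit is shift-invariant, so it has the form $e(X_\infty)$ for an equivariant measurable map $\xi\mapsto e(\xi)$ that does not depend on $o$.

\subsection{The rate of escape}

The following completes the proof of Theorem \ref{main}.

\begin{proposition}
Suppose that $\FF$ has two-sided branching, and in type \textup{(W)} that $\theta$ has finite first moment. Then $d(\pi(X_0),\pi(X_t))/t$ converges almost surely to a positive constant.
\end{proposition}

\begin{proof}
We use bi-infinite paths modulo $G$, with the measure $\QQ$ in types (B) and (W) and the Liouville measure in type (G). The time one shift is ergodic, by Lemma \ref{double} or by mixing of the geodesic flow. Write $x_n=\pi(X_n)$. By \eqref{lip}, $d(x_0,x_1)$ is integrable. Kingman's theorem shows that $d(x_0,x_n)/n$ converges almost surely to the constant $\ell=\lim\mathbb E\,d(x_0,x_n)/n$.

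This extends to continuous time because the displacement over a unit time interval has integrable maximum. It extends to a fixed starting point by $P(o,\cdot)\ll m$ in types (B) and (W), and by \eqref{lip} applied to asymptotic rays in type (G).

It remains to show that $\ell>0$. The two limits $e^-,e^+$ of the path are almost surely distinct, because their laws have no atoms. By Lemma \ref{ends}(ii) and \eqref{add}, for any leaves $\lambda,\mu$ the difference $d(\lambda,x_k)-d(\mu,x_k)$ is constant for large $k$. Call this constant $\beta(\lambda,\mu)$. Then
\[
\beta(\lambda,\nu)=\beta(\lambda,\mu)+\beta(\mu,\nu),\qquad|\beta(\lambda,\mu)|\le d(\lambda,\mu).
\]
Take a cusp $(a,b)$ separating $e^-$ from $e^+$ as in Lemma \ref{ends}(iii). For large $n$, \eqref{add} gives $\beta(x_{-n},a)=\kappa(x_{-n},a)$, which tends to infinity. Hence
\[
\sum_{k=1}^n\beta(x_{-k},x_{-k+1})=\beta(x_{-n},x_0)\longrightarrow+\infty .
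\]
An integrable, ergodic, stationary sequence whose partial sums tend to $+\infty$ almost surely has positive mean \cite{Kes75}. So $\ell\ge\mathbb E\,\beta(x_{-1},x_0)>0$.
\end{proof}

\section{The Poisson boundary}\label{sec:poisson}

For the rest of the article, $M$ is a closed oriented hyperbolic $3$-manifold and $\FF$ has two-sided branching.

\subsection{Universal circles and stabilizers}

By Candel's theorem \cite{Can93}, the leaves of $\FF$ carry continuously varying hyperbolic metrics. Each $\lambda\in L$ thus has a circle at infinity $S^1_\infty(\lambda)$, and these form a circle bundle over $L$. A continuous map of circles is \emph{monotone} if it has degree one and connected point preimages. Its \emph{gaps} are the nonempty interiors of point preimages, and its \emph{core} is the complement of their union. The core is nonempty and perfect.

\begin{definition}\label{UC}
A \emph{universal circle} is a circle $\univ$ with an orientation-preserving action of $G$ and monotone maps $m_\lambda\colon\univ\to S^1_\infty(\lambda)$, for $\lambda\in L$, such that:
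\begin{enumerate}
\item $m_\lambda(x)$ is continuous in $(\lambda,x)$;
\item $m_{g\lambda}(gx)=g\,m_\lambda(x)$ for all $g\in G$;
\item if $\lambda$ and $\mu$ are incomparable, then $\core(m_\mu)$ lies in the closure of a gap of $m_\lambda$.
\end{enumerate}
It is \emph{minimal} if the union of the cores is dense.
\end{definition}

Universal circles exist by work of Thurston and Calegari--Dunfield \cite{CD03,Cal07}, and each has a minimal quotient \cite[\S 5.1]{Cal06}. The argument for the next lemma is close to Kano's study of branch loci \cite[\S 5]{Kan}.

\begin{lemma}\label{cyclic}
If $a$ and $b$ are incomparable, then $\stab(a)\cap\stab(b)$ is trivial or infinite cyclic.
\end{lemma}

\begin{proof}
By conditions (2) and (3), $m_a(\core(m_b))$ is a single point of $S^1_\infty(a)$ fixed by this group. The group acts freely and properly on the hyperbolic plane $a$ by orientation-preserving isometries. Such a group with a fixed point at infinity is trivial or infinite cyclic.
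\end{proof}

\subsection{An action on a quasi-tree}

Let $\ZZ$ be the graph with vertex set $D$ in which distinct comparable leaves are joined by an edge. By \S\ref{sec:spines}, its metric on $D$ is $d$. Recall that a loxodromic isometry $h\in G$ is \emph{weakly properly discontinuous}, or WPD, if for some (equivalently every) vertex $x$ and every $r$, there is $N$ such that only finitely many $g\in G$ move both $x$ and $h^Nx$ by at most $r$.

\begin{proposition}\label{wpd}
The graph $\ZZ$ is Gromov hyperbolic, and there is an equivariant injection $\iota$ from the zigzag ends to $\partial\ZZ$ such that any sequence in $D$ converging to $e$ converges to $\iota(e)$. The action of $G$ on $\ZZ$ is nonelementary and has a WPD element.
\end{proposition}

\begin{proof}
Hyperbolicity is proved as in \cite[\S 2]{BMPZ26}. Let $v_0,\dots,v_k$ be a geodesic. The spine $\llbracket v_0,v_k\rrbracket$ has $k$ intervals, and each edge spans an interval of $L$ meeting at most one of them. So every edge meets the spine, and each $v_i$ is within distance $1$ of a leaf $z$ of the spine. Any edge path from $v_0$ to $v_k$ has an edge whose interval contains $z$, so it passes within distance $2$ of $v_i$. In particular, triangles are uniformly thin.

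Let $(a,b)$ be a cusp. By \eqref{add}, if $\lambda_0\in H(b,a)$ then any two leaves of $H(a,b)$ have Gromov product at least $d(\lambda_0,a)$ at $\lambda_0$. Also by \eqref{add}, a leaf of $H(b,a)$ and a leaf of $H(a,b)$ have Gromov product at most $1$ at $a$. So $\iota$ is well defined by Lemma \ref{ends}(ii) and injective by Lemma \ref{ends}(iii).

Now fix $(a,b)$ and take $h$ from Lemma \ref{pingpong}. Then $d(a,h^ka)\ge k$, so $h$ is loxodromic. Its fixed points are the images under $\iota$ of the zigzag ends $\lim_{k\to\pm\infty}h^ka$. Among three disjoint open half-spaces there is one, $W$, in which neither end lies. If $gW^c\subset W$, then $h$ and $ghg^{-1}$ have disjoint fixed sets. Hence the action is nonelementary.

Next, let $\Sigma=\stab(a)\cap\stab(b)$. We claim that $\Sigma\cap h\Sigma h^{-1}$ is trivial. If it contains $g\neq1$, then $g$ and $h^{-1}gh$ both lie in $\Sigma$, so by Lemma \ref{cyclic} they have the same axis in $\mathbb H^3$. Then $h$ preserves this axis. The stabilizer of the axis in $G$ is infinite cyclic, so a nonzero power of $h$ fixes $a$. This is impossible, since $h$ is loxodromic on $\ZZ$.

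Finally, fix $r$, and let $\sigma=\llbracket a,h^Na\rrbracket$ and $i=\lfloor N/2\rfloor$. For large $N$, the four leaves of the cusps $h^i(a,b)$ and $h^{i+1}(a,b)$ lie on $\sigma$ at distance greater than $r$ from both endpoints. Suppose $g$ moves both endpoints by at most $r$. We have
\[
g\sigma\subset\llbracket ga,a\rrbracket\cup\sigma\cup\llbracket h^Na,gh^Na\rrbracket ,
\]
and the first and last spines on the right lie within distance $r$ of $ga$ and $gh^Na$ respectively. So $g$ sends the four leaves into $\sigma$. The only nonseparated pairs of leaves of $\sigma$ are its finitely many cusps. Hence there are finitely many possibilities for the images of the four leaves, and by the claim these images determine $g$. Thus $h$ is WPD.
\end{proof}

\subsection{Identifying the boundary}

We need two results from the literature. The first is due to Chawla--Forghani--Frisch--Tiozzo \cite[Theorem 1.2]{CFFT}. Suppose that a countable group acts nonelementarily on a geodesic hyperbolic space, with a WPD element. Then for every generating measure of finite entropy, the Gromov boundary with the hitting measure is the Poisson boundary.

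The second is the Lyons--Sullivan discretization \cite{LS84,Kai92,BL96}. There is a symmetric measure $\theta_0$ on $G$, with full support and finite first moment, such that restriction to $Go$ is an order isomorphism from the bounded harmonic functions on $\mathbb H^3$ to the bounded $\theta_0$-harmonic functions. Since its first moment is finite, $\theta_0$ has finite entropy.

\begin{proof}[Proof of Theorem \ref{poisson}]
By Proposition \ref{wpd} and the first result, the limit of $\pi(X_n)$ in $\partial\ZZ$ determines all shift-invariant events of the walk. This limit is the image under $\iota$ of the limiting end. So the limiting end also determines all such events, which is the first assertion.

For $U\in\HH$, let $E_U\subset S^2_\infty$ be the set of $\xi$ for which $e(\xi)$ lies in $U$. The Poisson integrals of these sets form the harmonic weight of Brownian motion. Their restrictions to $Go$ form a harmonic weight for the $\theta_0$-walk. By the uniqueness in Proposition \ref{sides}, they are the probabilities that the limit of this walk lies in $U$.

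The discretization induces an order isomorphism between $L^\infty(S^2_\infty)$ and $L^\infty$ of the Poisson boundary of $\theta_0$. We have just shown that it matches $E_U$ with the event that the limiting end lies in $U$. These events generate the $\sigma$-algebra of the Poisson boundary by the first assertion. Hence the countably many sets $E_U$ generate the Lebesgue $\sigma$-algebra modulo null sets, and so they separate the points of a set of full measure.
\end{proof}

\section{Ends and minimal universal circles}

Fix a minimal universal circle. For $Y\subset L$, let $C(Y)\subset\univ$ be the closure of the union of the cores of the maps $m_\lambda$ with $\lambda\in Y$. The following unlinking property is due to Calegari \cite{Cal06}; we include the short proof.

\begin{lemma}\label{unlinked}
Let $Y,Y'\subset L$ be nonempty and connected, with each leaf of $Y$ incomparable to each leaf of $Y'$. Then $C(Y)$ lies in the closure of one component of $\univ\ssm C(Y')$.
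\end{lemma}

\begin{proof}
The core of $m_\lambda$ meets an open interval exactly when $m_\lambda$ is nonconstant on it. By continuity, this is an open condition on $\lambda$.

Fix $\lambda\in Y$. For $\mu\in Y'$, the core of $m_\mu$ lies in the closure of a gap of $m_\lambda$, and meets that gap because it is infinite. So the gap is a locally constant function of $\mu$, and hence constant. Thus $C(Y')$ lies in the closure of one gap of $m_\lambda$. It follows that $\core(m_\lambda)$ meets one component of $\univ\ssm C(Y')$ and lies in its closure. This component is a locally constant function of $\lambda$, and hence constant.
\end{proof}

The lemma applies to $H(a,b)$ and $H(b,a)$ for any cusp $(a,b)$, since every spine from one to the other contains the cusp.

\begin{proof}[Proof of Theorem \ref{circle}]
For a zigzag end $e$, let $\Pi(e)$ be the intersection of the sets $C(U)$ over all $U\in\HH$ in which $e$ lies. It is nonempty by compactness.

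We first show that $\Pi(e)$ is a single point. By Lemma \ref{ends}(ii), there are cusps $(a_k,b_k)$ such that $e$ lies in $H(a_k,b_k)$ and $H(b_k,a_k)$ contains the $d$-ball of radius $k$ about $\lambda_0$. By Lemma \ref{unlinked}, $C(H(b_k,a_k))$ lies in the closure of a component $I$ of $\univ\ssm\Pi(e)$. This component does not depend on $k$, because its closure contains the infinite set $\core(m_{\lambda_0})$. So $\ol I$ contains every core. By minimality $\ol I=\univ$, and $\Pi(e)$ is a single point $p(e)$.

The map $p$ is equivariant. By Lemma \ref{ends}(ii), any finite intersection of half-spaces in which $e$ lies contains a member of $\HH$ in which $e$ lies. Hence $p(e)$ belongs to an open set $O$ exactly when $e$ lies in some $U\in\HH$ with $C(U)\subset O$. This shows that $p$ is Borel.

Suppose $p(e)=p(e')=x$ with $e\ne e'$. For a cusp $(a,b)$ separating the two ends, $x$ lies in $C(H(a,b))\cap C(H(b,a))$. This set has at most two points by Lemma \ref{unlinked}. There are countably many cusps, so there are only countably many such $x$.

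Each fiber of $p$ has at most two points. Otherwise, Lemma \ref{ends} places three ends with the same image $x$ in half-spaces $U_1,U_2,U_3\in\HH$ such that leaves in different $U_i$ are incomparable. Each $C(U_i)$ is perfect and contains $x$, so two of them accumulate on $x$ from the same side. This contradicts Lemma \ref{unlinked}.

We conclude that $p$ is injective outside a countable set. That set is null for each of our limiting measures, since they have no atoms. The remaining statements now follow from Theorem \ref{poisson}, the last by taking the map $\xi\mapsto p(e(\xi))$.
\end{proof}

\begin{thebibliography}{BMPZ26}

\bibitem[BBE97]{BBE97} M. Babillot, P. Bougerol, and L. Elie, \emph{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. \textbf{25} (1997), 478--493.

\bibitem[BF14]{BF14} U. Bader and A. Furman, \emph{Boundaries, rigidity of representations, and Lyapunov exponents}, Proceedings of the ICM, Seoul, 2014.

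\bibitem[BL96]{BL96} W. Ballmann and F. Ledrappier, \emph{Discretization of positive harmonic functions on Riemannian manifolds and Martin boundary}, S\'emin. Congr. \textbf{1}, Soc. Math. France, 1996, 77--92.

\bibitem[BMPZ26]{BMPZ26} T. Barthelm\'e, K. Mann, N. Paulet, and A. Zalloum, \emph{Pseudo-Anosov flows and the geometry of Anosov-like group actions}, arXiv:2605.12837.

\bibitem[Bro04]{Bro04} S. Brofferio, \emph{Renewal theory on the affine group of an oriented tree}, J. Theoret. Probab. \textbf{17} (2004), 819--859.

\bibitem[BT]{BT} E. Buckminster and S. J. Taylor, \emph{Universal circles for Anosov foliations}, preprint.

\bibitem[Buc26]{Buc26} E. Buckminster, \emph{Cannon--Thurston maps for Anosov foliations}, arXiv:2604.21201.

\bibitem[Cal03]{Cal03} D. Calegari, \emph{Problems in foliations and laminations of 3-manifolds}, Proc. Sympos. Pure Math. \textbf{71}, Amer. Math. Soc., 2003, 297--335.

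\bibitem[Cal06]{Cal06} D. Calegari, \emph{Promoting essential laminations}, Invent. Math. \textbf{166} (2006), 583--643.

\bibitem[Cal07]{Cal07} D. Calegari, \emph{Foliations and the geometry of 3-manifolds}, Oxford University Press, 2007.

\bibitem[Can93]{Can93} A. Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 489--516.

\bibitem[CD03]{CD03} D. Calegari and N. Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. \textbf{152} (2003), 149--204.

\bibitem[CFFT22]{CFFT} K. Chawla, B. Forghani, J. Frisch, and G. Tiozzo, \emph{The Poisson boundary of hyperbolic groups without moment conditions}, arXiv:2209.02114.

\bibitem[CKW94]{CKW94} D. I. Cartwright, V. A. Kaimanovich, and W. Woess, \emph{Random walks on the affine group of local fields and of homogeneous trees}, Ann. Inst. Fourier \textbf{44} (1994), 1243--1288.

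\bibitem[DKNP13]{DKNP13} B. Deroin, V. Kleptsyn, A. Navas, and K. Parwani, \emph{Symmetric random walks on $\mathrm{Homeo}^+(\R)$}, Ann. Probab. \textbf{41} (2013), 2066--2089.

\bibitem[DM18]{DM18} B. Duchesne and N. Monod, \emph{Group actions on dendrites and curves}, Ann. Inst. Fourier \textbf{68} (2018), 2277--2309.

\bibitem[Fen03]{Fen03} S. R. Fenley, \emph{Pseudo-Anosov flows and incompressible tori}, Geom. Dedicata \textbf{99} (2003), 61--102.

\bibitem[Kai92]{Kai92} V. A. Kaimanovich, \emph{Discretization of bounded harmonic functions on Riemannian manifolds and entropy}, Potential theory (Nagoya, 1990), de Gruyter, 1992, 213--223.

\bibitem[Kai03]{Kai03} V. A. Kaimanovich, \emph{Double ergodicity of the Poisson boundary and applications to bounded cohomology}, Geom. Funct. Anal. \textbf{13} (2003), 852--861.

\bibitem[Kan12]{Kan} Y. Kano, \emph{Taut foliations and the actions of fundamental groups on leaf spaces and universal circles}, arXiv:1203.2413.

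\bibitem[Kes75]{Kes75} H. Kesten, \emph{Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc. \textbf{49} (1975), 205--211.

\bibitem[LMT24]{LMT24} M. P. Landry, Y. N. Minsky, and S. J. Taylor, \emph{Simultaneous universal circles}, arXiv:2412.06986.

\bibitem[LS84]{LS84} T. Lyons and D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. \textbf{19} (1984), 299--323.

\bibitem[LY86]{LY86} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[MT18]{MT18} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. \textbf{742} (2018), 187--239.

\bibitem[Nov65]{Nov65} S. P. Novikov, \emph{The topology of foliations}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{14} (1965), 248--278.

\end{thebibliography}

\end{document}
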